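\documentclass[preprint,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Comment on the Size of Tunneling Centers in Glycerol: Two-Sided
Bounds from Polarization Echoes}

Commenting on the isotope effect found by Nagel et al.\ \cite{NFHE},
Lubchenko and Wolynes \cite{LWc} have argued that polarization echoes
in amorphous glycerol reveal tunneling centers (TC) of about sixty
molecules, as their theory predicts \cite{LW}. They gave each of
$N_D\simeq460$ deuterated bonds a rotation $\theta\simeq0.1$ and
identified the echo's beat frequency with a collective splitting
proportional to $\theta\sqrt{N_D}$. They obtained a similar $N_D$ from
the magnetic fields that restore the echo in deuterated and in ordinary
glycerol. The echoes have since been described also by the rotation of
one molecule as a whole \cite{Baz}, a motion that was assumed rather
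than derived \cite{SPd}. Partially deuterated samples have been used to
characterize the motion further \cite{Bart}, and simulations of model
glasses find mostly localized centers \cite{Kho}.

Here we show that seven echo amplitudes, taken at one pulse delay,
bound the number of molecules in a TC from {\em both} sides. The
distributions of sizes, asymmetries, conformations and rotation axes
may be arbitrary, and the molecules may be flexible. We know of no
earlier bound of this kind. The required samples have not, to our
knowledge, been measured, so we do not claim a value for real glycerol.

We first recall what the echo measures. We use the standard coupling of
a two-level system to nuclear quadrupoles \cite{WFE,SPq}, with
$\hbar=1$, short and weak pulses, and unpolarized nuclei. Nuclear
dipolar couplings are discussed at the end. Let $u=\Delta/E$ be the
ratio of the TC's asymmetry to its level splitting, and let
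$h_j^{R},h_j^{L}$ be the Hamiltonians of deuteron $j$ in the two wells.
Since $E$ exceeds the nuclear energies about $10^4$ times, the deuteron
evolves in the two eigenstates of the TC under
$h_j^\pm=\frac12(1\pm u)h_j^R+\frac12(1\mp u)h_j^L$. Put
$U_\pm=e^{-ih_j^\pm\tau}$, where $\tau$ is the pulse delay. The
coherence made by the first pulse acquires the nuclear factor
$U_+U_-^\dagger$. The second pulse exchanges the eigenstates, so the
factor at the echo is $U_-U_+U_-^\dagger U_+^\dagger$. The trace
factorizes over the nuclei, and the echo divided by its high-field
value is
\begin{equation}
A=\Big\langle\prod_j a_j\Big\rangle,\qquad
a_j=\tfrac13{\rm Tr}\,\big(U_-U_+U_-^\dagger U_+^\dagger\big).
\label{prod}
\end{equation}
The brackets average over centers, each weighted by its nonnegative
contribution to the high-field echo.

For an axial field gradient along the bond direction $\bm n$, and in
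zero magnetic field, a deuteron has
$h=-\omega|\bm n\rangle\langle\bm n|$ in the Cartesian basis, up to a
constant. Here $\omega$ is the quadrupole splitting. Let the bond turn
by $\theta$. The state normal to the plane of $\bm n^L$ and $\bm n^R$
decouples, and within that plane
$h^\pm=-\frac{\omega}{2}(1+\sigma_z\cos\theta\pm u\sigma_x\sin\theta)$.
Up to a common phase,
$U_\pm=\cos(\Omega\tau/2)+i\sin(\Omega\tau/2)\,\bm\nu_\pm\cdot\bm\sigma$,
with unit vectors $\bm\nu_\pm$ and
\begin{equation}
\Omega=\omega\sqrt{\cos^2\theta+u^2\sin^2\theta},\qquad
d\equiv|\bm\nu_+\times\bm\nu_-|^2=\frac{4z}{(1+z)^2},\qquad
z=u^2\tan^2\theta .
\end{equation}
Traces in SU(2) are real, so $a$ is real and
$1-a=\frac16{\rm Tr}\,[U_+,U_-]^\dagger[U_+,U_-]$. Hence
\begin{equation}
a=1-\tfrac43\,d\,Y,\qquad Y=\sin^4(\Omega\tau/2).
\label{single}
\end{equation}
Eqs.(\ref{prod}) and (\ref{single}) are the quadrupolar form of the
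known formulas for electron spin echo modulation \cite{Mims}.

These formulas do not support the two arguments of Ref.\cite{LWc}. A
center whose bonds all turn by $\theta$ beats at $\Omega$, which lies
between $\omega\cos\theta$ and $\omega$ for every $N_D$. The
combination $N_D\theta^2$ sets the {\em depth} of the beats. As for the
weak-field effect in ordinary glycerol, it has been traced to dipolar
couplings among protons \cite{Baz,SPd}, so its field scale is not that
of a single quadrupole.

There is also a general obstacle to counting. Take any ensemble of
centers and a number $p$ with $\max d_j\le p<1$. Let each bond,
independently, stay at rest with probability $1-p$, and otherwise turn
by the angle that changes $d_j$ to $d_j/p$. Adjust $\omega_j$ to keep
$\Omega_j$ fixed, which takes less than 7\% for angles below
$20^\circ$. Since Eq.(\ref{prod}) is affine in each $d_j$, the
zero-field echo is unchanged at every delay and for every pattern of
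deuteration. Yet the mean number of moving bonds has dropped by the
factor $p$. Unless $\omega$ is known accurately in advance, a count
therefore needs a constraint that ties different bonds together.

Covalent geometry supplies this constraint, and correlated labeling
exploits it. Consider the five carbon-bound hydrogen sites of glycerol,
leaving the hydroxyls protonated. Let $G(c)$ be the normalized echo of
a {\em scrambled} sample, in which each site is deuterated independently
with probability $c$. Let $M(f)$ be that of a random mixture in which
molecules deuterated at all five sites make up a fraction $f/2$,
undeuterated ones another $f/2$, and the rest are scrambled with
$c=\frac12$. All the $M$ samples have the same deuterium content, and
$M(0)=G(\frac12)$. From seven samples form
\begin{align}
\delta_1&=G(\tfrac14)+G(\tfrac34)-2G(\tfrac12), &
\beta_1&=M(\tfrac12)-G(\tfrac12),\nonumber\\
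\delta_2&=G(0)+G(1)-2G(\tfrac12), &
\beta_2&=M(1)-G(\tfrac12),\\
R_-&=\frac{16\delta_1-\delta_2}{6\beta_2}, &
R_+&=\frac{2\delta_1}{4\beta_1-\beta_2}.\nonumber
\end{align}
Counting sites by the curvature in $c$ is the idea of the ``proton
inventory'' in enzyme kinetics \cite{PI}. Comparing blended with
scrambled labels resembles the chemist's crossover experiment.

To define the size, give each of the sites, deuterated or not, the
{\em mobility} $\mu_j=(1-a_j)/(1+a_j)\ge0$. We will see that within a
center $\mu_j$ is nearly proportional to $\theta_j^2$. Let $s_m$ be the
sum of the five mobilities of molecule $m$. The participation number of
a center is $(\sum_m s_m)^2/\sum_m s_m^2$. It equals $N$ when $N$
molecules reorient equally, and it never exceeds the number that
reorient at all. Our measure of size is its weighted mean,
\begin{equation}
\bar N=\frac{\langle g\,(\sum_m s_m)^2\rangle}{\langle g\sum_m s_m^2\rangle},
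\qquad g=\prod_j\frac{1+a_j}{2}>0 .
\end{equation}

We make three assumptions. (i) The isotopes are passive labels: the
normalized distribution behind $\langle\dots\rangle$ is independent of
the labeling. (ii) The four bonds of each carbon move as a rigid regular
tetrahedron, while all torsions are free. (iii) No C--H bond turns by
more than $20^\circ$, and the delay is near the first beat minimum,
$|\omega_j\tau/\pi-1|\le0.04$. Then, in zero field and for nonzero
modulation, {\em every ensemble of centers obeys}
\begin{equation}
1+0.3\,(R_--1)\;\le\;\bar N\;\le\;1+0.8\,(1.08\,R_+-1),
\label{main}
\end{equation}
{\em where the upper bound requires} $4\beta_1>\beta_2$. No expansion in
the angles or in the modulation depth is involved. Any other angular
limit below $90^\circ$ changes only the constants. The proof has three
steps.

First, the scrambled samples count {\em all} pairs of mobile bonds in a
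center. A site contributes $\frac12(1+a_j)(1+\mu_j)=1$ to
Eq.(\ref{prod}) if it holds a proton, and $\frac12(1+a_j)(1-\mu_j)=a_j$
if it holds a deuteron. Averaging over the labels, by (i),
\begin{equation}
G(c)=\Big\langle g\prod_j\big[1+(1-2c)\mu_j\big]\Big\rangle
=\sum_{k\ge0}(1-2c)^k\,G_k .
\end{equation}
Here $G_k=\langle g\,e_k\rangle\ge0$, and $e_k$ is the sum of the
products of mobilities over all sets of $k$ distinct sites. It follows
that
\begin{equation}
2\delta_1=\sum_{k=2,4,\dots}2^{2-k}G_k,\qquad
16\delta_1-\delta_2=2\sum_{k=2,4,\dots}(2^{4-k}-1)\,G_k .
\end{equation}
In the second sum the coefficient of $G_4$ vanishes and all later ones
are negative. Therefore
\begin{equation}
\tfrac16(16\delta_1-\delta_2)\le G_2\le2\delta_1 .
\label{all}
\end{equation}

Second, the mixtures count the pairs that lie on the {\em same}
molecule. Apart from its share of $g$, a molecule that is fully labeled
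or unlabeled with equal probability contributes
$\frac12[\prod(1+\mu_j)+\prod(1-\mu_j)]=1+e_2^{(m)}+e_4^{(m)}$. The
superscript restricts the sites to molecule $m$. A molecule scrambled
with $c=\frac12$ contributes 1. Thus
\begin{equation}
M(f)=\Big\langle g\prod_m\big[1+f\,(e_2^{(m)}+e_4^{(m)})\big]\Big\rangle
=\sum_{k\ge0}f^kM_k,\qquad M_k\ge0 .
\end{equation}
Since $\beta_2=\sum_{k\ge1}M_k$ and
$4\beta_1-\beta_2=\sum_{k\ge1}(2^{2-k}-1)M_k$, we have
$4\beta_1-\beta_2\le M_1\le\beta_2$. Among five sites, each quadruple
contains six pairs and each pair lies in three quadruples, so
$e_4^{(m)}\le\frac12\mu_{\max}^2e_2^{(m)}$. The weight of
intramolecular pairs, $P=\langle g\sum_me_2^{(m)}\rangle$, therefore
satisfies
\begin{equation}
\frac{4\beta_1-\beta_2}{1+\mu_{\max}^2/2}\le P\le\beta_2 .
\label{same}
\end{equation}
The remaining pairs are intermolecular:
$(\sum_ms_m)^2-\sum_ms_m^2=2(e_2-\sum_me_2^{(m)})$. Averaging this
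identity with the weight $g$ gives
\begin{equation}
\bar N=1+\kappa\Big(\frac{G_2}{P}-1\Big),\qquad
\kappa=\frac{\langle g\sum_m2e_2^{(m)}\rangle}{\langle g\sum_ms_m^2\rangle},
\qquad G_2\ge P.
\label{id}
\end{equation}

Third, $\kappa$ cannot be small, because glycerol cannot turn one C--H
bond alone. For any bond let $q=|\bm n^R-\bm n^L|^2=4\sin^2(\theta/2)$.
A rotation by a finite angle $\Theta$ gives $q=|\bm\xi\times\bm n|^2$,
where $\bm\xi$ lies along the axis and has length $2\sin(\Theta/2)$.
Any three bonds of one carbon can be written as
$\bm n_{a,b}=(\pm\sqrt2,0,1)/\sqrt3$ and $\bm n_c=(0,\sqrt2,-1)/\sqrt3$.
Then
\begin{equation}
\tfrac32(q_a+q_b)-q_c=2\xi_y^2+\xi_z^2+\tfrac13(\sqrt2\,\xi_y-\xi_z)^2\ge0 .
\label{tetra}
\end{equation}
Number the C--H bonds 1, 2 on the first carbon, 3 on the middle one,
and 4, 5 on the last. Let $q'$ and $q''$ belong to the first and second
C--C bonds. Each of these is shared by two tetrahedra, so
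Eq.(\ref{tetra}) can be chained along the backbone:
\begin{align}
q_1&\le\tfrac32(q_2+q')\le\tfrac32q_2+\tfrac94(q_3+q'')
\le\tfrac32q_2+\tfrac94q_3+\tfrac{27}{8}(q_4+q_5),\nonumber\\
q_3&\le\tfrac32(q'+q'')\le\tfrac94(q_1+q_2+q_4+q_5).
\end{align}
Bonds 2, 4 and 5 are treated like bond 1. In every conformation, then,
each $q_j$ is at most $\frac{27}{8}$ times the sum of the other four.

Suppose that $\mu_j/q_j$ varies by at most a factor $K$ within a
molecule, and put $L=27K/8$. Then no share $\mu_j/s_m$ exceeds
$L/(1+L)$, a number larger than $\frac12$. Under this constraint the
sum of the squared shares is largest when two sites carry $L/(1+L)$ and
$1/(1+L)$. It is smallest when all five shares are equal. Since
$2e_2^{(m)}/s_m^2$ is one minus this sum,
\begin{equation}
\frac{2L}{(1+L)^2}\le\kappa\le\frac45 .
\label{kappa}
\end{equation}
To find $K$, rewrite Eq.(\ref{single}) as
\begin{equation}
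\mu=\frac83u^2q\cdot\frac{\cos^2(\theta/2)}{\cos^2\theta}\cdot
\frac{Y}{(1+z)^2-\frac83zY}.
\end{equation}
By (iii) the middle factor lies in $[1,1.099]$, and $z\le0.1325$. Also
$\Omega\tau/\pi$ lies in $[0.90,1.04]$, so $0.95\le Y\le1$, and the
last denominator lies in $[0.929,1]$. Hence $\mu$ lies between $0.95$
and $1.183$ times $\frac83u^2q$, where $u$ is common to the whole
center. We may take $K=1.25$, which gives $\kappa>0.3$. Moreover
$\mu_{\max}<0.39$, so $1+\mu_{\max}^2/2<1.08$. Inserting
Eqs.(\ref{all}), (\ref{same}) and (\ref{kappa}) into Eq.(\ref{id})
proves Eq.(\ref{main}).

The bounds separate the competing pictures widely. If every center is a
single molecule, then $G_k=0$ for $k>5$, $M_k=0$ for $k>1$, and
$M_1=G_2+G_4$. This forces $R_+\le1$ whatever the distribution of
motions, and Eq.(\ref{main}) returns $\bar N<1.07$. Take instead the
centers of Ref.\cite{LWc}, with 57 molecules whose 285 C--H bonds turn
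by $0.1$. The standard tunneling distribution $du/(1-u^2)$ and the echo
weight $(1-u^2)^2$ \cite{SPq} give
\begin{equation}
G(c)\simeq\tfrac32\int_0^1(1-u^2)\,e^{-15.2\,c\,u^2}du .
\end{equation}
At $c=0,\frac14,\frac12,\frac34,1$ this error-function integral equals
$1$, $0.593$, $0.450$, $0.376$, $0.330$. With $\mu\simeq0.0267u^2$ and
$g\simeq e^{-7.6u^2}$, both $\beta_2$ and $4\beta_1-\beta_2$ are close
to $M_1\simeq570\langle g\mu^2\rangle\simeq0.0017$. So $R_-\simeq65$ and
$R_+\simeq80$, and Eq.(\ref{main}) returns
$20\lesssim\bar N\lesssim70$. Error bars of $10^{-3}$ on these
amplitudes would still leave $\bar N>8$.

We next turn to the dipolar couplings of the protons. They reduce the
zero-field echo of ordinary glycerol by about 3\%, which is not
negligible beside $\beta_2$. A suitable magnetic field removes them to
leading order. When the Zeeman energy dominates these couplings, their
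contribution is proportional to
$[\sin^4(\gamma_HB\tau/2)+\frac14\sin^4(\gamma_HB\tau)]/B^2$, a law
confirmed in glycerol \cite{SPd}. It vanishes at $\gamma_HB\tau=2\pi$,
about 6 mT for $\tau=4\,\mu$s. We now show that {\em in this field, for
$\omega\tau=\pi$ and to leading order in the individual bond angles,}
\begin{equation}
1+0.18\,(R_--1)\;\le\;\bar N\;\le\;1+0.8\,(R_+-1),
\label{field}
\end{equation}
again with $4\beta_1>\beta_2$ for the upper bound. The total
$\sum_j\theta_j^2$ need not be small.

Eq.(\ref{prod}) holds in any field, so only the mobilities must be
recomputed. Set $\omega=1$. The deuteron's Zeeman frequency is then
$b=2\gamma_D/\gamma_H=0.307$. For a small turn toward the unit vector
$\bm e\perp\bm n$ we have $h^\pm=h\mp\frac12u\theta X$, with
$X=|\bm n\rangle\langle\bm e|+|\bm e\rangle\langle\bm n|$. The
second-order echo formula, Eq.(2) of Ref.\cite{SPq}, gives
\begin{equation}
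\mu=\tfrac83u^2\theta^2\,Y+O(\theta^3),\qquad
Y=\sum_{k<k'}|X_{kk'}|^2F(\epsilon_{kk'}),\qquad
F(\epsilon)=\frac{\sin^4(\pi\epsilon/2)}{\epsilon^2},
\end{equation}
where $\epsilon_{kk'}$ are the level spacings of $h$. At this order
$\mu$ is real and nonnegative, so the first two steps stand, and
$\mu_{\max}^2$ drops out. It remains to bound $Y$ over all
orientations. From $F\le1.3$ and ${\rm Tr}X^2=2$ we get $Y\le1.3$.

For the lower bound, let $\bm x,\bm y\perp\bm n$, with the field in the
plane of $\bm n$ and $\bm x$. In the basis $(\bm n,i\bm y,\bm x)$, with
suitable signs,
\begin{equation}
h=\begin{pmatrix}-1&b_1&0\\ b_1&0&b_2\\ 0&b_2&0\end{pmatrix},
\qquad b_1^2+b_2^2=b^2,\qquad b_1,b_2\ge0 .
\end{equation}
The lowest eigenvalue is $-l$ with $l\ge1$. Its eigenvector is
$\psi=(1,-r,\eta)$, where $r=b_1l/(l^2-b_2^2)\le b$,
$\eta=b_1b_2/(l^2-b_2^2)\le0.053$ and $l=1+b_1r\le1+b^2$. Its squared
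norm is $Z\le1.098$. The other two eigenvalues lie in $[-b,b]$ by
interlacing, since $h$ differs from the Zeeman term by a matrix of rank
one. Both gaps above the ground state thus lie in $[0.69,1.41]$, and on
this interval $F(\epsilon)\ge2.3-1.5\epsilon$. Keeping only these two
transitions,
\begin{equation}
Y\ge2.3\,t_0-1.5\,t_1,\qquad
t_0=\frac{\|X\psi\|^2}{Z}-\frac{(\psi^\dagger X\psi)^2}{Z^2},\qquad
t_1=\frac{(X\psi)^\dagger(h+l)X\psi}{Z}.
\end{equation}
For $\bm e=\bm y$, $X\psi=(r,1,0)$ up to a phase. Then $t_0\ge0.997$
and $t_1\le(l+b^2)t_0\le1.189\,t_0$, so $Y>0.51$. For $\bm e=\bm x$,
$X\psi=(\eta,0,1)$. Then $Zt_0\ge1-3\eta^2\ge0.99$ and
$Zt_1=l+(l-1)\eta^2\le1.095$, so $Y>0.57$. The two matrices $X$ are
respectively imaginary and real, while the eigenvectors of $h$ are
real, so any other $\bm e$ gives a weighted mean of the two values.
Hence $0.5\le Y\le1.3$ and we may take $K=2.6$. Eq.(\ref{kappa}) then
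gives $\kappa>0.18$, which establishes Eq.(\ref{field}).

Two effects lie outside these derivations and must be included in the
error bars of an experiment. One is the dipolar coupling left over in
the field, whose proton part can be gauged from the departure of $G(0)$
from unity. The other is any influence of the isotopes on which centers
are resonant, which assumption (i) excludes. Note also that $\bar N$
counts molecules whose C--H bonds reorient, so pure translations and
motions of the hydroxyls alone go uncounted. Within these limits, the
question raised in Ref.\cite{LWc} comes down to comparing two
half-deuterated glasses. For single-molecule centers, the echoes of the
blended and the scrambled sample differ by exactly $\delta_2/2$. For the
mesoscopic centers considered above, they differ by less than a
hundredth of $\delta_2/2$.

\end{document}
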